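\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}
\title{Enumerating Arguesian and modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is Arguesian if it satisfies the lattice-theoretic form of
Desargues' theorem. Such lattices are modular, and they include all
lattices of submodules and of normal subgroups. We show that the number
of Arguesian lattices on $n$ elements, up to isomorphism, is
$(n/\log n)^{n/3}2^{O(n)}$, and that in almost all of them the largest
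projective plane has order $\Theta(\sqrt{n/\log n})$. Kohonen asked
whether the number of modular lattices has an exponential upper bound.
We decide this for every variety of modular lattices: such a bound exists
precisely when the variety contains only finitely many finite projective
planes. Finally, we show that there are at most $2^{O(n\log^2n)}$ modular
lattices on $n$ elements, and that our formula extends to all modular
lattices if and only if there are $2^{O(q^2)}$ projective planes of
order~$q$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the asymptotic enumeration of two classes of
finite lattices, the modular lattices and the Arguesian lattices. The
first class has been counted for small sizes, and bounded from below, by
Jipsen and Lawless~\cite{JL}, by Kohonen~\cite{K1,K2,K3,K4} and by
Heitzig~\cite{Hei}. The second, introduced by J\'onsson~\cite{J1,J2}, is
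contained in the first and contains the lattices of submodules, of normal
subgroups, and more generally of permuting equivalence relations.

Lattices are finite and are counted up to isomorphism. We write $m_n$ and
$a_n$ for the numbers of modular and of Arguesian lattices on $n$
elements. Logarithms are to base $2$.

Our central result determines $a_n$ up to an exponential factor:
\begin{equation}\label{eq:main}
a_n=\left(\frac{n}{\log n}\right)^{n/3}2^{O(n)}.
\end{equation}
The lower bound comes from a stack of about $\log n$ projective planes,
in which the lines of each plane are matched arbitrarily with the points
of the next. Each matched pair uses three elements, which explains the
exponent $n/3$. Most of the work lies in showing that no other
arrangement does substantially better. We first introduce the structures
involved and review what is known.

\subsection{Modular and Arguesian lattices}

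We write $x\prec y$ if $y$ covers $x$. A nonzero element is
\emph{irreducible} if it has just one lower cover, and \emph{reducible}
otherwise. A lattice is \emph{modular} if it is graded and its rank
function satisfies $\rk x+\rk y=\rk(x\vee y)+\rk(x\wedge y)$. In that
case $z\mapsto z\vee y$ is an isomorphism from $[x\wedge y,x]$ to
$[y,x\vee y]$, and two distinct elements have a common upper cover if and
only if they have a common lower cover.

A lattice is \emph{Arguesian} if
$(x_0\vee y_0)\wedge(x_1\vee y_1)\le x_2\vee y_2$ always implies
$z_{01}\le z_{02}\vee z_{12}$, where
$z_{ij}=(x_i\vee x_j)\wedge(y_i\vee y_j)$. We need only the following
standard facts (see \cite[Chapter V]{G}). Arguesian lattices are modular,
and their sublattices are Arguesian. The subspace lattice of a vector
space is Arguesian. The subspace lattice of a finite projective plane is
Arguesian if and only if the plane is Desarguesian, that is, isomorphic
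to $\PG(2,q)$ for some $q$.

We identify a projective plane with its subspace lattice. By a
\emph{plane of $L$} we mean an interval of $L$ that is a projective plane
of some order $q\ge2$.

\subsection{Projective spaces}

Let $L$ be a modular lattice on $n$ elements. For $w\in L$, let $U(w)$ be
the set of upper covers of $w$, and let $w^*$ be the join of
$U(w)\cup\{w\}$. The interval $[w,w^*]$ is complemented and modular. It
is therefore the subspace lattice of a projective space with point set
$U(w)$, where lines with two points are allowed \cite[Chapter V]{G}. The
line through $x$ and $y$ consists of the elements of $U(w)$ below
$x\vee y$.

Two points are in the same \emph{component} of $U(w)$ if they are equal
or their line has at least three points. The components are subspaces,
and $[w,w^*]$ is the product of their subspace lattices. A component is a
point, a line, a projective plane, or a space $\PG(d,q)$ with $d\ge3$. In
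the last two cases all its lines have the same number $q+1$ of points,
and $q$ is its \emph{order}. Since $\PG(3,q)$ and $\PG(4,q)$ have more
than $q^4$ and $q^6$ lines, respectively, a component of dimension $d$
and order $q$ satisfies
\begin{equation}\label{eq:dim}
q<n^{1/4}\ \text{ if } d\ge3,\qquad q<n^{1/6}\ \text{ if } d\ge4.
\end{equation}

Let $\Pi(q)$ be the number of non-isomorphic projective planes of order
$q$. We set $\varphi(q)=q^{-2}\log\Pi(q)$, with $\varphi(q)=0$ if there
is no such plane.

\subsection{Enumerative results}

Ern\'e, Heitzig and Reinhold~\cite{EHR} gave exponential lower and upper
bounds for the number of distributive lattices. For modular lattices,
Jipsen and Lawless~\cite{JL} proved that $m_n\ge2^{n-3}$. Kohonen raised
the base to $2.2726$ in~\cite{K2} and to $2.3713$ in~\cite{K3}, and
Heitzig~\cite{Hei} recently raised it to about $2.4$. The exact values
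are known for $n\le40$, see~\cite{K4}, and they suggest exponential
growth. Kohonen \cite[Section 8]{K1} asked whether there is an upper
bound of the form $O(c^n)$. As noted in~\cite{JL}, the available upper
bound is the bound $2^{O(n^{3/2})}$ of Kleitman and Winston~\cite{KW} for
all lattices. We know of no better published upper bound for $a_n$.

\subsection{Statements of main results}

Throughout, let
$$F(n)=\frac n3\log\frac{n}{\log n}.$$
In Theorem~\ref{thm:main} we prove~\eqref{eq:main}, that is,
$\log a_n=F(n)+O(n)$. The same estimate holds for the smaller class of
lattices that embed in the subspace lattice of a finite vector space, and
for the larger class of modular lattices whose planes are all
Desarguesian. Theorem~\ref{thm:typical} describes a typical Arguesian
lattice.

In Theorem~\ref{thm:variety} we show that a variety of modular lattices
has $2^{O(n)}$ members on $n$ elements if and only if it contains only
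finitely many finite projective planes. This answers Kohonen's question
for each variety, and the answer for the variety of all modular lattices
is negative.

Finally, Theorem~\ref{thm:modular} gives
$$F(n)-O(n)\ \le\ \log m_n\ \le\ F(n)+O(n)+n\max_{q\le\sqrt n}\varphi(q)
\ =\ O(n\log^2n).$$
We do not close this gap. We show, however, that what remains is exactly
a question about non-Desarguesian planes: $\log m_n=F(n)+O(n)$ if and
only if $\varphi$ is bounded.

\subsection{Outline of the paper}

In Section~\ref{sec:towers} we construct the lattices that give the lower
bounds. In Section~\ref{sec:blocks} we single out the components that are
not already visible at a lower rank. In Section~\ref{sec:code} we use them
to encode a modular lattice, and we deduce the result on varieties. In
Section~\ref{sec:arg} we estimate the length of the code and
prove~\eqref{eq:main}. Section~\ref{sec:mod} deals with non-Desarguesian
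planes.

\section{Towers of projective planes}\label{sec:towers}

Let $P_1,\dots,P_r$ be projective planes of order $q$, each having
$v=q^2+q+1$ points. For $1\le j<r$, let $\sigma_j$ be any bijection from
the lines of $P_j$ to the points of $P_{j+1}$.

\begin{definition}
The \emph{tower} given by these data is the union of the following
subsets of $P_1\times\dots\times P_r$, where $x$ and $\ell$ stand in
position $j$:
\begin{align*}
A_j&=\{(1,\dots,1,x,0,\dots,0): x\in P_j\} &&(1\le j\le r),\\
A'_j&=\{(1,\dots,1,\ell,\sigma_j(\ell),0,\dots,0):
\ell\text{ a line of }P_j\} &&(1\le j<r).
\end{align*}
\end{definition}

\begin{proposition}\label{prop:tower}
A tower is a sublattice of $P_1\times\dots\times P_r$ with $(3r-1)v+r+1$
elements. It determines each $P_j$ up to isomorphism. For fixed
$P_1,\dots,P_r$ there are at least $(v!)^{r-1}v^{-(2q+1)r}$
non-isomorphic towers.
\end{proposition}

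\begin{proof}
The union of the $A_j$ is a sublattice with $2rv+r+1$ elements. An
element of $A'_j$ is comparable with everything outside
$A_j\cup A_{j+1}\cup A'_{j-1}\cup A'_j\cup A'_{j+1}$. The remaining
incomparable pairs, with only the relevant coordinates shown, are as
follows:
$$
\begin{array}{|c|c|c|c|}\hline
\text{element of }A'_j&\text{other element}&\text{join}&\text{meet}\\
\hline\hline
(\ell,p)&(x,0)\in A_j&(1,p)&(\ell\wedge x,0)\\
(\ell,p)&(1,x)\in A_{j+1}&(1,p\vee x)&(\ell,0)\\
(\ell,p)&(\ell',p')\in A'_j&(1,p\vee p')&(\ell\wedge\ell',0)\\
(\ell,p,0)&(1,\ell',p')\in A'_{j+1}&(1,1,p')&(\ell,0,0)\\ \hline
\end{array}
$$
All these joins and meets lie in the tower, so it is a sublattice.

The elements of ranks $3j-2$ and $3j-1$ are the points and the lines of
$P_j$. An isomorphism of towers therefore induces isomorphisms of their
planes. A line $\ell$ of $P_j$ and a point $p$ of $P_{j+1}$ have two
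elements strictly between them if and only if $p=\sigma_j(\ell)$. Hence
at most $\prod_j|\mathrm{Aut}(P_j)|$ of the $(v!)^{r-1}$ sequences
$(\sigma_j)$ give any one isomorphism class. An automorphism of a plane
is determined by the images of the points on two lines, so
$|\mathrm{Aut}(P_j)|\le v^{2q+1}$.
\end{proof}

\begin{example}
The smallest towers with $r\ge2$ consist of two Fano planes and seven
further elements. They have $38$ elements, and there are at most
$7!/168=30$ of them. Towers thus have no visible effect on the known
values of $m_n$.
\end{example}

\begin{corollary}\label{cor:lower}
Let $n$ be large.
\begin{enumerate}
\item[(i)] At least $2^{F(n)-O(n)}$ lattices on $n$ elements embed in the
subspace lattice of a finite vector space.
\item[(ii)] If $n/(4\log n)\le q^2\le n/\log n$ and $\Pi(q)\ge1$, then
$$\log m_n\ge F(n)+n\varphi(q)/4-O(n).$$
\end{enumerate}
\end{corollary}

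\begin{proof}
Let $q$ be as in (ii), and let $r$ be the largest integer with
$(3r-1)v+r+1\le n$. Then $r=O(\log n)$ and $(r-1)v=n/3-O(n/\log n)$.
Bring each tower up to $n$ elements by placing a chain on top of it. For
fixed planes, the logarithm of the number of lattices so obtained is at
least
$$(r-1)v\log(v/e)-(2q+1)r\log v=F(n)-O(n).$$
There are $\Pi(q)^r$ choices of planes and $rq^2\ge n/4$, which
gives~(ii). For (i), take $q$ to be a power of $2$ and $P_j=\PG(2,q)$.
The tower is then a lattice of subspaces of $\mathbb F_q^{3r}$, and the
chain is realized by enlarging this space.
\end{proof}

\section{Modular lattices and their blocks}\label{sec:blocks}

In this section $L$ is a modular lattice on $n$ elements. The description
of such a lattice through its complemented intervals goes back to
Herrmann~\cite{Her}. These intervals may overlap heavily, so we need a
way of counting each piece of information only once.

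\subsection{Inherited and new subspaces}

For $u\prec w$, let
$$S(u,w)=\{z\vee w: z\in U(u),\ z\ne w\}.$$
This is the set of atoms of $[w,u^*]$. It is therefore a subspace of
$U(w)$, and as a projective space it is the quotient of $U(u)$ by the
point $w$.

\begin{definition}
A nonempty subspace $C$ of $U(w)$ is \emph{inherited} if
$C\subseteq S(u,w)$ for some $u\prec w$, and \emph{new} otherwise. Its
\emph{base} is $w$ and its \emph{top} is $\bigvee C$. A \emph{block} is a
new component with at least three points.
\end{definition}

We denote the base and the top of a block $B$ by $w_B$ and $T_B$, and its
order by $q_B$ when $\dim B\ge2$. For lines, the next lemma corresponds
to the line-tops of Herrmann and Wild~\cite{HW}.

\begin{lemma}\label{lem:top}
Let $C$ be a new subspace with base $w$ and top $T$. Then $w$ is the meet
of the lower covers of $T$. Consequently $T$ determines $w$ and $C$, and
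$L$ has at most $n$ new subspaces in all.
\end{lemma}

\begin{proof}
Suppose that $y\prec T$ and $y\not\ge w$. Then $y\vee w=T$, so
$u=y\wedge w$ is a lower cover of $w$, and $z\mapsto z\vee w$ is an
isomorphism from $[u,y]$ to $[w,T]$. This gives $C\subseteq S(u,w)$, a
contradiction. The lower covers of $T$ are therefore the coatoms of the
complemented interval $[w,T]$, and their meet is $w$.
\end{proof}

\subsection{Parents and affine points}

Fix a maximal chain $0=h_0\prec h_1\prec\cdots$ of $L$. As in Stanley's
labelling of supersolvable lattices~\cite{S}, we compare elements with
this chain. Let $\lev(x)$ be the least $i$ such that $x\le h_i$. The
\emph{parent} of $x\ne0$ is
$$\pi(x)=x\wedge h_{\lev(x)-1}.$$
By modularity $\pi(x)\prec x$, and $\pi(x)$ is the only lower cover of
$x$ whose level is less than $\lev(x)$. Let $K(x)$ be the component of
$U(\pi(x))$ that contains $x$.

Let $B$ be a block. By Lemma~\ref{lem:top} we have $\pi(T_B)\ge w_B$, so
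the points of $B$ below $\pi(T_B)$ form a hyperplane of $B$. Let $X_B$ be
its complement in $B$, the set of \emph{affine points}. Then
$|X_B|\ge|B|/2$, and $|X_B|=q_B^d$ if $\dim B=d\ge2$.

\begin{lemma}\label{lem:size}
If $x\in X_B$ then $\pi(x)=w_B$ and $K(x)=B$. In particular the sets
$X_B$ are pairwise disjoint. Moreover, summing over all blocks,
$$\sum_B|B|\le2n\qquad\text{and}\qquad\sum_B|U(w_B)|\le3n.$$
\end{lemma}

\begin{proof}
Since $x\le T_B$ and $x\not\le\pi(T_B)$, we have
$\lev(x)=\lev(T_B)>\lev(w_B)$. Thus $\pi(x)=w_B$ and $K(x)=B$, and the
first inequality follows. If $y\in U(w_B)\setminus B$, then $B\cup\{y\}$
is a subspace, and it is new because it contains $B$. Distinct pairs
$(B,y)$ give distinct subspaces, so Lemma~\ref{lem:top} yields
$\sum_B(|U(w_B)|-|B|)\le n$.
\end{proof}

\subsection{Linked points and affine lines}

Let $B$ be a block of dimension $2$. A point $x\in X_B$ is \emph{linked}
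if it is reducible and lies on no inherited line of $B$. Let $\alpha_B$
be the number of linked points of $B$. For blocks of other dimensions we
set $\alpha_B=0$.

For each linked point $x$ of $B$ we fix a lower cover $z(x)\ne w_B$ of
$x$, and call it a \emph{link}. We also set $u(x)=z(x)\wedge w_B$, which
is a common lower cover of $z(x)$ and $w_B$. In a tower, for example, the
affine points of $P_{j+1}$ are linked and their links lie in $A'_j$.

\begin{lemma}\label{lem:link}
Let $x$ be a linked point of $B$, and write $w=w_B$, $z=z(x)$, $u=u(x)$.
\begin{enumerate}
\item[(i)] We have $\pi(z)=u$ and $S(u,w)\cap B=\{x\}$.
\item[(ii)] The component $K(z)$ is either $\{z\}$ or a line with top $x$.
\item[(iii)] If $q_B\ge n^{1/6}$, then $z$ is not the link of any other
linked point of $L$.
\item[(iv)] If $x'\ne x$ is a linked point of $B$, then $u(x')\ne u$, and
$z$ and $z(x')$ have no common upper cover.
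\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $z\ne\pi(x)$, we have $\lev(z)=\lev(x)>\lev(w)\ge\lev(u)$, so
$\pi(z)=u$. Also $x=z\vee w\in S(u,w)$. A second point of $S(u,w)\cap B$
would give an inherited line of $B$ through $x$.

(ii) Suppose that $z'\in K(z)$ is not on the line of $U(u)$ through $z$
and $w$. The line through $z$ and $z'$ has at least three points and
misses $w$. Joining with $w$ maps it bijectively onto a line of $S(u,w)$
through $x$. That line lies in the component $B$, contrary to (i). So
$K(z)$ is a subspace of the line through $z$ and $w$, whose top is $x$.

(iii) Suppose that $z=z(x')$, where $x'\ne x$ is a linked point of a block
$B'$ with base $w'$. By (i), $u(x')=u$. Since $z\vee w\ne z\vee w'$, the
points $z,w,w'$ of $U(u)$ are distinct and not collinear. Hence
$t=w\vee w'$ belongs to $S(u,w)$ and to $S(u,w')$, and differs from $x$
and $x'$. By (i), $t$ lies in neither $B$ nor $B'$. Joining with $t$
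therefore maps $B$ and $B'$ isomorphically onto two planes in $U(t)$,
both of which contain the point $z\vee t$.

We claim that they have no other common point. Let $y\vee t=y'\vee t$
with $y\in B$ and $y'\in B'$. Then $y'\not\ge w$, since otherwise
$y'=t$. So $y$ and $y'$ are distinct and have a common upper cover.
Their meet is thus a lower cover of $y$ that lies above $u$ and differs
from $w$. It follows that $y\in S(u,w)$, so $y=x$, proving the claim. Two
planes that meet in a single point lie in a component of dimension at
least $4$. By~\eqref{eq:dim}, $q_B<n^{1/6}$.

(iv) Part (i) gives $u(x')\ne u$. Hence $z\vee z(x')\ge u\vee u(x')=w$,
and so $z\vee z(x')\ge x\vee x'$, which has rank $\rk z+2$.
\end{proof}

We now identify each line of a two-dimensional block $B$ with its top.
Let $Y_B$ be the set of the $q_B^2+q_B$ lines of $B$ other than
$\pi(T_B)$, the \emph{affine lines}.

\begin{lemma}\label{lem:line}
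Let $B$ be a block of dimension $2$.
\begin{enumerate}
\item[(i)] If $y\in Y_B$ then $\pi(y)$ is a point of $B$. If also
$y\in X_{B'}$ with $\dim B'\ge2$, then $q_{B'}=q_B$ and $y$ is not linked.
\item[(ii)] At most one element of $Y_B$ is a link.
\item[(iii)] At least $\alpha_B$ elements of $Y_B$ are new lines and are
not links.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in Y_B$ we have $\lev(y)=\lev(T_B)$, so $\pi(y)=y\wedge\pi(T_B)$
is a point $t$ of $B$. The $q_B+1$ lines of $B$ through $t$ form a line
of $U(t)$. This line has top $T_B$, contains $y$, and is contained in
both $S(w_B,t)$ and $K(y)$. This proves (i). If $y=z(x)$, then
Lemma~\ref{lem:link}(ii) forces $x=T_B$, which proves (ii).

The $q_B+1$ lines through a linked point are affine and new, and an
affine line has $q_B$ affine points. So if $\alpha_B>0$, there are more
than $\alpha_B$ new affine lines, and (iii) follows from (ii).
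\end{proof}

\section{Enumerating modular lattices with restricted planes}\label{sec:code}

For each isomorphism class of modular lattices, fix a representative $L$
and a maximal chain in it. Define the \emph{weight} of $L$ to be
$$W(L)=\sum_{\dim B\ge2}(|X_B|+\alpha_B)\log q_B,$$
and let $E(L)$ be the sum of $\log\Pi(q_B)$ over those blocks that are
non-Desarguesian planes.

We shall describe $L$ one rank at a time, as is done for exact counting
in~\cite{Hei}. The irreducible upper covers of a given element cannot be
told apart when they first appear, so only their number is recorded.
Indistinguishable elements are treated in a similar way in~\cite{DKRS}
for interval orders and in~\cite{K4} for modular lattices.

\begin{proposition}\label{prop:code}
The modular lattices on $n$ elements can be encoded injectively by binary
strings, in such a way that the string of $L$ has length at most
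$W(L)+E(L)+O(n)$.
\end{proposition}

\begin{proof}
At the start of stage $\rho=0,1,2,\dots$, the decoder knows the poset of
elements of rank at most $\rho$, with these elements numbered. It also
knows the lines of $U(u)$ whenever $\rk u<\rho$. A stage has four steps,
and decoding stops when the next rank is empty.

\emph{Step 1: reducible elements.} The reducible elements of rank
$\rho+1$ are the joins $a\vee b$, where $a\ne b$ have rank $\rho$ and a
common lower cover $u$. Let $c$ have rank $\rho$. If $c\ge u$, then
$c\le a\vee b$ if and only if $c$ is on the line of $U(u)$ through $a$
and $b$. If $c\not\ge u$, then $c\le a\vee b$ if and only if $c$ shares a
lower cover with each of $a$ and $b$. Indeed, this condition is necessary
by modularity. If it holds, the two lower covers are distinct, since
otherwise they would equal $u$, and so their join $c$ is below $a\vee b$.
The decoder can thus list the reducible elements of rank $\rho+1$ by
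their sets of lower covers, without reading any bits.

\emph{Step 2: irreducible elements.} For each $w$ of rank $\rho$ we
write, in unary, the number of irreducible elements of $U(w)$. Over all
stages this takes at most $2n$ bits. We number these elements arbitrarily
for the moment. The decoder now knows the set $U(w)$ and, by taking
quotients of the spaces $U(u)$, all its inherited lines.

\emph{Step 3: blocks as sets.} For each $w$ of rank $\rho$ we write the
number of blocks with base $w$ in unary. For each of them we write its
characteristic vector in $U(w)$, and its dimension in unary. By
Lemma~\ref{lem:size} this takes $O(n)$ bits in all.

A line with at least three points lies either in a block or in an
inherited component, and these lines determine the lines with two points.
So it remains to describe the blocks of dimension at least $2$.

\emph{Step 4: blocks as spaces.} Let $B$ have dimension $d\ge2$, order
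$q$ and $s$ points, so that $q^d\le s\le q^d(1+2/q)$. The decoder finds
$q$ from $s$ and $d$. One bit says whether $B$ is a non-Desarguesian
plane, and if so $\lceil\log\Pi(q)\rceil$ further bits give its
isomorphism type. Let $G$ be a fixed space of this type with numbered
points, and choose an isomorphism $f\colon B\to G$. Permute the numbers
of the irreducible points of $B$ so that $f$ is increasing on them. This
changes nothing written so far and affects no other block. It is now
enough to give $f$ on the reducible points.

Call a point of $B$ \emph{rich} if $d=2$ and it lies on an inherited line
of $B$, or if $d\ge3$ and at least half of the lines of $B$ through it
are inherited. Note that all points on inherited lines are reducible.
Form a random set $D$ by taking each reducible point of $B$ independently
with probability $p=1/\log s$. Call a rich point \emph{located} if it is
not in $D$ and lies on an inherited line that contains two points of $D$.

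For a rich point $x$ we can find at least $\sqrt s/5$ disjoint pairs in
$B\setminus\{x\}$, each lying on an inherited line through $x$. Indeed,
there are at least $\lfloor q/2\rfloor$ such pairs if $d=2$, and at least
$q^{d-1}/2$ if $d\ge3$. So $x$ fails to be located with probability at
most
$$p+(1-p^2)^{\sqrt s/5}=O(p).$$
We may therefore fix $D$ so that only $O(s/\log s)$ rich points are not
located.

We write down $D$ and the set of located points, using $2s$ bits. For
every reducible point $x$ that is not located we write $f(x)$, using
$\lceil\log s\rceil$ bits. The image of a located point then lies on a
known line of $G$, and is given by $\lceil\log(q+1)\rceil$ bits.

It remains to bound the cost of the reducible points that are not rich.
If $d=2$, there are at most $\alpha_B+q+1$ of them, and each costs at
most $2\log q+2$ bits. The total cost of $f$ is then at most
$$(s+\alpha_B)\log q+O(s)=(|X_B|+\alpha_B)\log q+O(s).$$
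If $d\ge3$, let $\nu_B$ be the number of new lines of $B$. A point that
is not rich lies on at least $q^{d-1}/2$ of them, so there are at most
$2(q+1)\nu_B/q^{d-1}$ such points. They cost
$O(\nu_B\,q^{2-d}\,d\log q)=O(\nu_B)$ bits, and the total cost of $f$ is
at most $|X_B|\log q+O(s+\nu_B)$. The proposition follows, since
$\sum_B|B|\le2n$ by Lemma~\ref{lem:size} and $\sum_B\nu_B\le n$ by
Lemma~\ref{lem:top}.
\end{proof}

\begin{theorem}\label{thm:variety}
A variety $\mathcal V$ of modular lattices has $2^{O(n)}$ members on $n$
elements if and only if it contains only finitely many finite projective
planes.
\end{theorem}

\begin{proof}
Suppose that the finite planes in $\mathcal V$ have bounded order, and
let $L\in\mathcal V$. Each block $B$ of dimension at least $2$ gives a
plane of $L$ of order $q_B$, and this plane belongs to $\mathcal V$.
Hence the orders $q_B$ are bounded, and $W(L)+E(L)=O(n)$ by
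Lemma~\ref{lem:size}. Now apply Proposition~\ref{prop:code}.

Conversely, let $P\in\mathcal V$ be a plane of order $q$ with $v$ points.
By Proposition~\ref{prop:tower}, $P\times P$ has at least
$v!\,v^{-4q-2}$ non-isomorphic sublattices on $5v+3$ elements. If $q$ can
be arbitrarily large, this exceeds every exponential bound.
\end{proof}

\section{Enumeration of Arguesian lattices}\label{sec:arg}

We now bound the weight of an arbitrary modular lattice $L$ on $n$
elements. We assume that $n$ is large, and set $\kappa=n/\log n$.

A block $B$ of dimension at least $2$ is \emph{small} if
$q_B\le n^{1/5}$, \emph{medium} if $n^{1/5}<q_B\le n^{3/10}$, and
\emph{large} if $q_B>n^{3/10}$. By~\eqref{eq:dim}, large blocks are
planes. In this section, unmarked sums and unions are over the large
blocks, and $k_B=|X_B|=q_B^2$. Since $\sum k_B\le n$, there are at most
$n^{2/5}$ large blocks, and $\sum q_B\le n^{7/10}$.

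Let $X=\bigcup X_B$, and let $Z$ be the set of links of the linked points
in $X$. By Lemma~\ref{lem:link}(ii), $X$ and $Z$ are disjoint. Let $Y$
consist of the elements of $\bigcup Y_B$ that are not in $X$ and are not
links. Finally, let $R=L\setminus(X\cup Y\cup Z)$.

\begin{lemma}\label{lem:XYZ}
We have $|X|=\sum k_B$, $|Z|=\sum\alpha_B$ and
$|Y|=\sum k_B+O(n^{9/10})$.
\end{lemma}

\begin{proof}
The first two statements follow from Lemmas~\ref{lem:size}
and~\ref{lem:link}(iii). Two lines of a plane join to its top, so by
Lemma~\ref{lem:top} two large blocks share at most one line. Together
with Lemma~\ref{lem:line}(ii), this shows that $\bigcup Y_B$ has
$\sum k_B+O(n^{4/5})$ elements that are not links. It remains to bound
the number of these that lie in $X$.

Suppose that $Y_B$ meets $X_{B'}$. By Lemma~\ref{lem:line}(i), the two
blocks have the same order $q$, and $w_{B'}$ is a point of $B$. Every
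element of $Y_B\cap X_{B'}$ is an affine line through this point, so
there are at most $q$ of them.

Let $r_q\le n/q^2$ be the number of large blocks of order $q$. Their
bases are distinct, because two large components of one space $U(w)$
would give more than $n^{6/5}$ subspaces. Two bases have at most one
common upper cover. So if the $i$th base covers $d_i$ of the others, then
$\sum_i\binom{d_i}2\le\binom{r_q}2$, and hence
$\sum_id_i\le2r_q^{3/2}$. Therefore
$$\Bigl|X\cap\bigcup Y_B\Bigr|\le\sum_q2q\,r_q^{3/2}
\le2\sqrt n\sum_qr_q\le2n^{9/10}.$$
\end{proof}

\begin{lemma}\label{lem:rest}
The small and medium blocks contribute at most $\frac3{10}|R|\log n$ to
$W(L)$.
\end{lemma}

\begin{proof}
We distribute the term $(|X_B|+\alpha_B)\log q_B$ of each such block
among the elements of $L$ as follows.
\begin{enumerate}
\item[(a)] Each point of $X_B$ receives $\log q_B$.
\item[(b)] If $B$ is a medium plane, the link of each linked point
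receives $\log q_B$.
\item[(c)] If $B$ is a small plane, choose $\alpha_B$ lines as in
Lemma~\ref{lem:line}(iii). Each chosen line and each linked point
receives $\frac12\log q_B$.
\end{enumerate}

First we check that all recipients lie in $R$. A point in (a) is not in
$X$, $Y$ or $Z$, by Lemmas~\ref{lem:size}, \ref{lem:line}(i)
and~\ref{lem:link}(ii), respectively. A link in (b) is not in $X$ or $Z$
by Lemma~\ref{lem:link}(ii) and (iii), and is not in $Y$ by definition. A
chosen line is not a link, and is not in $X$ by Lemma~\ref{lem:line}(i).
Being new, it has exactly $q_B+1$ lower covers by Lemma~\ref{lem:top}, so
it is not a line of a large block.

Next we bound the amount received. A link in (b) receives nothing else,
by Lemma~\ref{lem:link}(ii) and (iii) and the choice of lines in (c). A
line is chosen for at most one block $B$, by Lemma~\ref{lem:top}. By
Lemma~\ref{lem:line}(i) it is not a linked point, and it receives at most
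$\log q_B$ from (a). So an element involved in (c) receives at most
$\frac32\log n^{1/5}$ in all, and any other element receives at most
$\log n^{3/10}$.
\end{proof}

Let $k_{\max}$ be the largest $k_B$, or $0$ if there is no large block.
Define the \emph{defect} of $L$ to be
$$\Delta=|R|+\sum(k_B-\alpha_B).$$
The next lemma shows that a very large plane forces a comparable defect.
This is the source of the factor $\log n$ in~\eqref{eq:main}.

\begin{lemma}\label{lem:defect}
We have $k_{\max}\le\Delta+2\kappa$.
\end{lemma}

\begin{proof}
We may assume that $k_{\max}>\kappa$. Let $B_1$ be a block attaining
$k_{\max}$, and write $w_j,k_j,\alpha_j$ for the data of $B_j$. Let
$B_{j+1}$ be the large block with top $w_j$, which is unique if it
exists; if it does not, set $k_{j+1}=0$. Stop at the first $J$ with
$k_{J+1}\le\kappa$. The $w_j$ have distinct ranks, and $J\le\log n$
because $\sum k_B\le n$.

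Fix $j\le J$. By Lemma~\ref{lem:link}(iv), $w_j$ has at least $\alpha_j$
lower covers. We count those that belong to $X\cup Y\cup Z$. Let $B$ be
any large block. If $w_j$ covers two points of $B$, it is a line of $B$;
so it covers at most $q_B$ elements of $X_B$. If it covers two lines of
$B$, it is $T_B$; so it covers at most one element of $Y_B$ unless
$B=B_{j+1}$. By Lemma~\ref{lem:link}(iv) it covers at most one link
arising from $B$. Hence $w_j$ has at least
$\alpha_j-k_{j+1}-O(n^{7/10})$ lower covers in $R$.

Summing over $j$, we obtain
$$\Delta\ge\sum_{j=1}^J(\alpha_j-k_{j+1})+\sum_{j=1}^J(k_j-\alpha_j)
-O(n^{7/10}\log n)\ge k_1-2\kappa.$$
\end{proof}

\begin{proposition}\label{prop:weight}
We have $W(L)\le F(n)-\frac1{100}\Delta\log n+O(n)$.
\end{proposition}

\begin{proof}
Let $M=\frac12\sum(k_B+\alpha_B)\le n$. By Lemma~\ref{lem:XYZ},
$\sum(2k_B+\alpha_B)=n-|R|+O(n^{9/10})$, and therefore
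\begin{equation}\label{eq:M}
M=\frac{n-|R|}3-\frac16\sum(k_B-\alpha_B)+O(n^{9/10}).
\end{equation}
The large blocks contribute
$\frac12\sum(k_B+\alpha_B)\log k_B\le M\log\kappa+M\log(k_{\max}/\kappa)$
to the weight, where the last term is read as $0$ if $M=0$. Since
$\log\kappa\ge0.96\log n$, Lemma~\ref{lem:rest} and~\eqref{eq:M} give
\begin{equation}\label{eq:W}
W(L)\le F(n)-\frac1{50}\Delta\log n+M\log\frac{k_{\max}}\kappa+O(n).
\end{equation}
Put $\delta=\Delta/\kappa$, so that $\Delta\log n=n\delta$. By
Lemma~\ref{lem:defect}, the third term on the right is at most
$n\log(\delta+2)\le n\delta/100+O(n)$.
\end{proof}

\begin{theorem}\label{thm:main}
Each of the following classes has $(n/\log n)^{n/3}2^{O(n)}$ members on
$n$ elements:
\begin{enumerate}
\item[(i)] the lattices that embed in the subspace lattice of a finite
vector space;
\item[(ii)] the Arguesian lattices;
\item[(iii)] the modular lattices all of whose planes are Desarguesian.
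\end{enumerate}
\end{theorem}

\begin{proof}
Each class is contained in the next. Corollary~\ref{cor:lower}(i) gives
the lower bound for the first. For $L$ in the third we have $E(L)=0$, so
by Propositions~\ref{prop:code} and~\ref{prop:weight} it is determined by
a string of at most $F(n)+O(n)$ bits.
\end{proof}

The same estimates show that a typical Arguesian lattice has the
proportions of a tower.

\begin{theorem}\label{thm:typical}
For all but a proportion $2^{-n}$ of the Arguesian lattices on $n$
elements, each of $X$, $Y$ and $Z$ has $n/3+O(n/\log n)$ elements, and
the largest order of a plane is $\Theta(\sqrt{n/\log n})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:code} and the lower bound on $a_n$, there is a
constant $C$ such that all but a proportion $2^{-n}$ of these lattices
satisfy $W(L)\ge F(n)-Cn$. For such $L$, Proposition~\ref{prop:weight}
gives $\Delta=O(\kappa)$. The first statement now follows from
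Lemma~\ref{lem:XYZ}, and Lemma~\ref{lem:defect} gives
$k_{\max}=O(\kappa)$. By~\eqref{eq:M} we have $M\ge n/4$,
so~\eqref{eq:W} gives $\log(k_{\max}/\kappa)\ge-O(1)$. Thus
$k_{\max}=\Theta(\kappa)$.

Finally, every plane of $L$ has the same order as some block. Indeed, its
points lie in a component of that order in some $U(w)$. If this component
is contained in $S(u,w)$, then $U(u)$ also has a component of dimension
at least $2$ and of the same order. Descending in this way, we reach a
block.
\end{proof}

\section{Modular lattices with non-Desarguesian planes}\label{sec:mod}

We end with arbitrary modular lattices, for which we need an upper bound
on $\Pi(q)$. The device of choosing $O(q\log q)$ random lines, and of
counting point sets by the number of lines they miss, comes from the work
of Kahn~\cite{Ka} on a problem of Erd\H os and Lov\'asz. That a plane is
determined by a small set of its lines was shown by Boros, Sz\H onyi and
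Tichler~\cite{BST}. We include a proof of the bound in the form we need,
without claiming it as new.

\begin{lemma}\label{lem:planes}
We have $\varphi(q)=O(\log^2q)$.
\end{lemma}

\begin{proof}
Fix a plane of order $q$, with $v=q^2+q+1$ points. We first show that,
for each integer $t\ge1$, at most $q^{O(t)}$ sets $S$ of $q+1$ points
miss at most $tq$ lines. This is trivial for $t>q/16$, so let
$t\le q/16$.

Suppose that $S$ misses $m\le tq$ lines, and let $g(y)$ be the number of
these through the point $y$. Call a line a \emph{secant} if it contains
at least two points of $S$. The sum of $|\ell\cap S|-1$ over all lines
$\ell$ is $q$, so over the secants it is $q+m\le2tq$. There are thus at
most $4tq$ incidences between $S$ and its secants, and at least half of
the points of $S$ lie on at most $8t$ secants. Call these points
\emph{good}. For $y\notin S$, the sum of $|\ell\cap S|-1$ over the
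secants through $y$ is $g(y)$. So the line joining $y$ to a random good
point is a secant with probability at most $4g(y)/q$.

We have $\sum_yg(y)=m(q+1)$ and $\sum_yg(y)^2=m^2+mq$. Hence the mean
$\bar g$ of $g$ is at most $t$, and $\sum_y(g(y)-\bar g)^2\le tq^2$.
Choose $c=\lceil3\log q/\log(q/8t)\rceil\ge3$ good points independently
at random. The expected number of points $y\notin S$ that are joined to
all of them by secants is at most
$$v\left(\frac{8t}q\right)^c+\sum_{g(y)>2t}
\frac{64(g(y)-\bar g)^2}{q^2}\le1+64t.$$
Every point of $S$ lies on a secant through each chosen point. So $S$ is
determined by $c$ points, at most $8t$ lines through each of them, and at
most $65t$ exceptional points. Since $q/8t\ge2$, the number of such data
is $(q/8t)^{O(ct)}v^{O(t)}=q^{O(t)}$, as required.

If $S$ is not a line, take a secant $\ell$ and let $j=|\ell\cap S|\le q$.
Each point $y$ of $\ell\setminus S$ has $g(y)\ge j-1$, so
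$m\ge(j-1)(q+1-j)\ge q-1$. Thus $m\ge tq/2$ for $t=\lceil m/q\rceil$. Now
choose $N=\lceil Cq\log q\rceil$ lines independently at random. The
expected number of sets of $q+1$ points, other than lines, that meet all
of them is at most $\sum_{t\ge1}q^{O(t)}e^{-Nt/(4q)}$. This is less than
$1$ if $C$ is a large constant. Hence there are $N$ lines such that the
lines of the plane are exactly the $(q+1)$-sets meeting all $N$ of them.
It follows that $\Pi(q)\le v^{(q+1)N}=2^{O(q^2\log^2q)}$.
\end{proof}

\begin{theorem}\label{thm:modular}
We have
$$F(n)-O(n)\le\log m_n\le F(n)+O(n)+n\max_{q\le\sqrt n}\varphi(q)
=O(n\log^2n).$$
Moreover,
\begin{enumerate}
\item[(i)] $m_n=(n/\log n)^{n/3}2^{O(n)}$ if and only if
$\Pi(q)\le2^{O(q^2)}$;
\item[(ii)] $m_n=n^{(1/3+o(1))n}$ if and only if $\Pi(q)\le q^{o(q^2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{cor:lower}(i). By Lemma~\ref{lem:size},
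the sum of $q_B^2$ over all two-dimensional blocks is at most $n$, so
$E(L)\le n\max_{q\le\sqrt n}\varphi(q)$. The upper bound now follows from
Propositions~\ref{prop:code} and~\ref{prop:weight} and
Lemma~\ref{lem:planes}. It also gives the ``if'' parts of (i) and (ii).

Conversely, for each large $q$ with $\Pi(q)\ge1$, choose $n$ with
$q^2\le n/\log n\le4q^2$. Then $\log n=O(\log q)$, and
Corollary~\ref{cor:lower}(ii) gives
$$\varphi(q)\le\frac{4(\log m_n-F(n))}n+O(1).$$
The right-hand side is $O(1)$ under the estimate for $m_n$ in (i), and
$o(\log q)$ under the estimate in (ii).
\end{proof}

\end{document}
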